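\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Qbar}{\overline{\QQ}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

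\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[Abelian surfaces with arbitrarily large $p$-torsion in $\Sha$]{Geometrically simple abelian surfaces with arbitrarily large $p$-torsion in their Tate--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime with $p\le 53$, or a prime $p\equiv 1\pmod 4$ with $p\le 173$. We prove unconditionally that $\Sha(A/\QQ)[p]$ is unbounded as $A$ ranges over the geometrically simple Jacobians of genus $2$ curves over $\QQ$. Our surfaces acquire real multiplication of discriminant divisible by $p$ over a quadratic field, so they are isogenous to one of their own quadratic twists. To construct them we find pencils of rational curves on Humbert surfaces and show that the Mestre conic bundle is unirational.
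\end{abstract}

\maketitle

\section{Introduction}

The Tate--Shafarevich group $\Sha(A/\QQ)$ of an abelian variety $A/\QQ$ classifies the torsors under $A$ which have a point over every completion of $\QQ$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime such that either $p\le 53$, or $p\equiv 1\pmod 4$ and $p\le 173$. For every $n\ge 1$ there are infinitely many genus $2$ curves over $\QQ$, pairwise non-isomorphic over $\Qbar$, whose Jacobian $A$ is geometrically simple and satisfies $(\ZZ/p\ZZ)^n\subset\Sha(A/\QQ)$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccccc}
$p$ & $3,7$ & $5,13$ & $11$ & $17$ & $19$ & $23$ & $31$ & $43$ & $47$ & all others\\ \hline
$D$ & $21$ & $65$ & $33$ & $85$ & $57$ & $69$ & $93$ & $129$ & $141$ & $p$
\end{tabular}
\caption{The discriminant $D$ of $\End(A_{\Qbar})$ used for each of the $26$ primes in Theorem~\ref{thm:main}.}\label{tab:primes}
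\end{table}

Using visibility, Frengley--Laird \cite[Theorem~1.1]{FL} exhibited eleven geometrically simple abelian surfaces with $(\ZZ/p\ZZ)^2\subset\Sha(A/\QQ)$, where $p=5,7,11,13$. We know of no earlier example with $p>13$. Unboundedness for such surfaces was proved for $p=2$ by Flynn \cite{Fl} and for $p=3$ by Bruin--Flynn--Shnidman \cite{BFS}. For elliptic curves over $\QQ$ it is known for $p=2,3,5,7,13$ (see \cite{Ca,Ma} and the survey in \cite[Section~1]{BC}). Shnidman--Weiss \cite{SW} and Flynn--Shnidman \cite{FS} treat every prime $p$, but in a dimension which grows with $p$.

\begin{remark}
Theorem~\ref{thm:main} is an existence statement. In contrast with \cite{FL}, it gives neither equations nor a bound on the conductor. Its proof requires no computer calculation.
\end{remark}

Write $\cD$ for the set of discriminants in Table~\ref{tab:primes}, and $\cO_D$ for the ring of integers of $\QQ(\sqrt D)$. The \emph{Humbert surface} $\cH_D$ is the locus of principally polarised abelian surfaces with real multiplication by $\cO_D$ over an algebraic closure. If $A/\QQ$ has $\End(A_{\Qbar})=\cO_D$, then $G_\QQ$ acts on the endomorphism $\sqrt D$ through a character $\chi$ with $\chi^2=1$. Hence $\sqrt D$ defines a $\QQ$-isogeny of degree $D^2$ from $A$ to its quadratic twist $A^\chi$. Descent along this isogeny gives the following sharper form of Theorem~\ref{thm:main}.

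\begin{theorem}\label{thm:precise}
There is an absolute constant $c_0$ with the following property. Let $D\in\cD$, let $p\mid D$ be prime and let $n\ge 1$. Then the Jacobians $A$ of genus $2$ curves over $\QQ$ with
\[
\End(A_{\Qbar})\cong\cO_D,\qquad \End_\QQ(A)=\ZZ,\qquad \rk A(\QQ)\le c_0,\qquad \dim_{\FF_p}\Sha(A/\QQ)[p]\ge n
\]
are Zariski dense in $\cH_D$.
\end{theorem}

The idea of forcing a large Selmer group by means of Tamagawa ratios goes back to Cassels. Combining it with a quadratic twist of small rank is the strategy of \cite{Ma}, \cite{BKLS} and \cite{SW}. What is new here is the source of the isogenies.

\begin{question}
Does Theorem~\ref{thm:main} hold for every prime $p$?
\end{question}

We have not been able to answer this, and the first prime we miss is $59$. A full answer should need another idea, since a conjecture attributed to Coleman (see \cite{BFGR}) predicts that only finitely many rings occur as $\End(A_{\Qbar})$ for abelian surfaces $A/\QQ$.

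\subsection{Genus $2$ curves on Humbert surfaces}

A general rational point of $\cH_D$ comes from a curve over $\QQ$ only when the associated \emph{Mestre conic} has a rational point \cite{Me}. Most of our work goes into overcoming this obstruction.

\begin{theorem}\label{thm:family}
For each $D\in\cD$ there is a smooth family of genus $2$ curves over a dense open subset $U\subset\mathbb{A}^3_\QQ$ whose moduli map is a dominant morphism $U\to\cH_D$.
\end{theorem}

Elkies--Kumar \cite{EK} parametrised $\cH_D$ for fundamental $D<100$, and Cowan--Frengley--Martin \cite{CFM} studied the Mestre conic on its double cover. Instead of equations we use configurations of boundary curves and modular curves, a technique due to Hirzebruch \cite{Hi}. They lead to conic bundles over $\PP^1$ with up to eight singular fibres. The unirationality theorem of Koll\'ar--Mella \cite{KM} covers seven, and we adapt its proof.

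\subsection{Outline of the paper}

In Section~\ref{sec:pencil} we construct a pencil of rational curves on $\cH_D$. In Section~\ref{sec:conic} we describe the Mestre conic along this pencil and prove Theorem~\ref{thm:family}. Theorems~\ref{thm:main} and~\ref{thm:precise} are proved in Section~\ref{sec:twist}. Appendix~\ref{sec:rank} contains the rank bound and Appendix~\ref{sec:tables} the numerical data.

\section{Finding pencils of rational curves on Humbert surfaces}\label{sec:pencil}

Fix $D\in\cD$, which is squarefree and $1$ modulo $4$. Put $\cO=\cO_D\subset\RR$ and write $\mu'$ for the conjugate of $\mu\in\cO$. For background see \cite{Hi} and \cite{vdG}.

The group $\Gamma=\SL_2(\cO)$ acts on the product $\fH$ of the upper and lower half planes. The quotient classifies principally polarised abelian surfaces with real multiplication by $\cO$, the homology being $\cO^2$ with the form $\operatorname{Tr}(\det/\sqrt D)$. The map $s(a,b)=(-a',b')$ is a semilinear symplectic involution of $\cO^2$, and acts on $\fH$ by $(w_1,w_2)\mapsto(-w_2,-w_1)$. Put $\tG=\Gamma\rtimes\langle s\rangle$. We call the elements outside $\Gamma$ \emph{semilinear}.

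Let $Y$ be the minimal resolution of the Baily--Borel compactification of $\Gamma\backslash\fH$, and let $H$ be the minimal resolution of $Y/s$. Both are defined over $\QQ$, and $H$ is birational to $\cH_D$. The \emph{boundary} is the preimage of the cusps. No boundary curve of $Y$ is fixed pointwise by $s$, because $s$ exchanges the lines spanned by $dw_1$ and $dw_2$ in the logarithmic cotangent bundle.

\begin{defn}
A \emph{mirror} is the closure in $H$ of the image of the fixed curve of a semilinear $\gamma\in\tG$ with $\gamma^2=1$. We write $\Delta$ for the union of the mirrors.
\end{defn}

\subsection{Boundary curves}

Put $Q(\mu)=-\mu\mu'$. Let $v_i$ be the consecutive lattice points on the boundary of the convex hull of $\{\mu\in\cO:\mu>0>\mu'\}$, numbered so that $v_0=(-1+\sqrt D)/2$ and $v_1=(1+\sqrt D)/2$. Neighbours form a basis of $\cO$, and $v_{i-1}+v_{i+1}=b_iv_i$ with $b_i\ge2$. Near the cusp $\infty$ the surface $Y$ is locally the toric surface with rays $v_i$, and $v_i$ gives a boundary curve $S_i$ with $S_i^2=-b_i$. By \cite{Ra}, the toric coordinates are defined over $\QQ$, as is the degenerating abelian surface over the completion along $S_i$. In particular $S_i$ is rational over $\QQ$.

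Let $N_i=Q(v_i)$ and $B_i=Q(v_i+v_{i+1})-N_i-N_{i+1}$. Then
\begin{equation}\label{eq:rec}
N_1=\frac{D-1}4,\quad B_0=\frac{D+1}2,\quad B_i=2b_iN_i-B_{i-1},\quad N_{i+1}=\frac{B_i^2-D}{4N_i},
\end{equation}
where $b_i$ is the least integer for which $B_i>\sqrt D$. Table~\ref{tab:fibres} fixes an index $j$ for each $D$ and lists $N_1,\dots,N_{j+1}$.

The stabiliser of $\infty$ in $\tG$ permutes the $v_i$ through an infinite dihedral group, whose reflections are $\mu\mapsto-\varepsilon^2\mu'$ for units $\varepsilon>0$. If $\varepsilon\varepsilon'=-1$ the reflection fixes $\varepsilon$, where $Q=1$. Otherwise it exchanges the neighbours $\varepsilon v_0,\varepsilon v_1$, where $Q=N_1$. In the table none of $N_1,\dots,N_j$ is $1$, and none of $N_2,\dots,N_{j+1}$ is $N_1$. Hence $S_1\cup\dots\cup S_j$ is a chain which meets its image under $s$ only at $S_0\cap S_1$. There $s$ exchanges the two toric coordinates. So the images $T_1,\dots,T_j\subset H$ form a chain of smooth rational curves with
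\begin{equation}\label{eq:T}
T_1^2=1-b_1=-1,\quad T_1\cdot\Delta=2,\qquad T_i^2=-b_i,\quad T_i\cdot\Delta=0\quad(2\le i\le j).
\end{equation}

\subsection{Modular curves}

For $r=(a,b,\mu)\in\Lambda=\ZZ^2\oplus\cO$ put $Q(r)=-Dab-\mu\mu'$, and let $\langle r_1,r_2\rangle=Q(r_1+r_2)-Q(r_1)-Q(r_2)$. When $Q(r)>0$ the equation
\[
a\sqrt D\,w_1w_2-\mu'w_1+\mu w_2+b\sqrt D=0
\]
defines a curve $\fH_r\subset\fH$. The $r\in\Lambda\otimes\RR$ whose equation holds at a given point form a positive definite plane. The group $\tG$ acts compatibly on $\Lambda$: the action of $\Gamma$ is that on the skew-hermitian matrices $\left(\begin{smallmatrix}a\sqrt D&\mu\\-\mu'&b\sqrt D\end{smallmatrix}\right)$, and $s$ acts as the reflection $\mu\mapsto\mu'$. This preserves $Q$. It also preserves $\mu\bmod\sqrt D$, which is the Pfaffian of the reduced matrix.

\begin{lemma}\label{lem:sep}
Let $r,r_1,r_2\in\Lambda$ have positive norm and let $\gamma\in\tG$.
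\begin{enumerate}
\item[(i)] If $4Q(r)<D$ and $\gamma\fH_r$ meets $\fH_r$, then $\gamma r=r$.
\item[(ii)] If $\fH_{r_1}$ and $\fH_{r_2}$ are distinct and meet, then $\langle r_1,r_2\rangle^2=4Q(r_1)Q(r_2)-mD$ for an integer $m\ge1$.
\item[(iii)] If $\gamma$ is semilinear, fixes $r$, and acts on $\fH_r$ as a rotation of order $2$, then $\gamma^2=1$ and its fixed curve meets $\fH_r$ transversally.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q(r)\equiv-\mu^2\bmod\sqrt D$. Together with the Cauchy--Schwarz inequality this gives (ii). In (i) it shows that $D$ divides $Q(r-\gamma r)$, while $Q(r-\gamma r)\le4Q(r)$ by definiteness. So $r-\gamma r=0$.

In (iii) we have $\gamma^2=\pm1$, so $\gamma$ is conjugate under $\SL_2(\RR)^2$ to $(1,\pm1)s$. The element $(1,-1)$ acts on $\Lambda\otimes\RR$ as $-1$. Thus if $\gamma^2=-1$, then $\gamma$ acts as minus the reflection in $r$ and fixes $\fH_r$ pointwise, contrary to assumption. Hence $\gamma$ is conjugate to $s$. At the centre of the rotation, its fixed curve and $\fH_r$ are tangent to the $+1$ and $-1$ eigenspaces.
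\end{proof}

Suppose that $1\le i\le j$ and that $N=N_i$ satisfies $4N<D$. We write $F_N\subset Y$ and $C_N\subset H$ for the complete curves defined by $r=(0,0,v_i)$.

\begin{lemma}\label{lem:CN}
For $N$ as below, $C_N$ is a smooth rational curve. The boundary and exceptional curves that it meets are $T_i$ and those in the last row, and it meets each of them once, transversally.
\[
\begin{array}{c|cccccc}
N&4&5&7&8,9&11&13\\ \hline
C_N^2&-1&-1&-1&-1&-1&-2\\
C_N\cdot\Delta&1&2&2&2&4&2\\
&E&E&E'&T&\text{none}&E,E'
\end{array}
\]
Here $E$ and $E'$ are exceptional curves disjoint from $\Delta$, of self-intersection $-2$ and $-3$, and $T\notin\{T_1,\dots,T_j\}$ or $T=T_l$ with $N_l\le 2$ is the image of a boundary curve of $Y$. For $N=4$ the curve $E$ meets one such curve $T$, transversally. In the other cases $E$ and $E'$ lie over interior points whose stabiliser in $\tG$ acts by scalars on the tangent space of the abelian surface.
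\end{lemma}

\begin{proof}
Put $\mu=v_i$ and $(w_1,w_2)=(\mu z_1,\mu'z_2)$, so that $\fH_r$ is the diagonal. Since $\mu$ is primitive, the stabiliser of $r$ in $\Gamma$ is $\Gamma_0(N)$, acting diagonally. The semilinear map $(w_1,w_2)\mapsto(1/w_2,1/w_1)$ induces the Fricke involution $W_N$ on the diagonal. By Lemma~\ref{lem:sep}(i), these generate the stabiliser of $r$ in $\tG$, and $Y_0(N)$ embeds in $\Gamma\backslash\fH$.

At the cusps $\infty$ and $0$ the curve $F_N$ meets $S_i$ and $s(S_i)$ transversally. For $N=4,8,9$ there are further cusps $1/c$, of width $h$ say, with $(N,c,h)=(4,2,1)$, $(8,2,2)$, $(8,4,1)$, $(9,\pm3,1)$. At any cusp of $\Gamma$, the analogue of $Q$ takes a translation $\gamma$ in the positive cone to the norm of the ideal generated by the entries of $\gamma-1$. For the generator at $1/c$ this ideal is $(h/\mu)(\mu,c)^2$, of norm $h^2c^2/N\le2$. A lattice vector strictly between two consecutive rays has norm greater than $\sqrt D$. So $F_N$ meets a boundary curve of norm at most $2$ transversally, away from the nodes. In toric coordinates all these branches are cosets of one-parameter subgroups, so distinct branches are disjoint. Therefore $F_N\cong X_0(N)$, with $s$ acting as $W_N$.

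The conormal bundle of the diagonal is generated by $dz_1-dz_2$, which transforms like $dz$ and remains a generator at the cusps. So before the elliptic points are resolved, $F_N^2$ is the orbifold Euler characteristic of $Y_0(N)$. An elliptic point of order $e$ is a singularity of type $\frac1e(1,1)$. It is resolved by one $(-e)$-curve, which lowers $F_N^2$ by $1/e$. In the usual notation for $X_0(N)$ we obtain
\begin{equation}\label{eq:self}
F_N^2=2-2g-\nu_\infty-\nu_2-\nu_3.
\end{equation}
This is $-1$ for $N=4$, is $-4$ for $N=13$, and is $-2$ otherwise.

Elements of $\Gamma_0(N)W_N\subset\SL_2(\RR)$ have trace in $\sqrt N\,\ZZ$, so the elliptic ones are rotations of order $2$. It follows that $W_N$ fixes no elliptic point of $X_0(N)$. By Lemma~\ref{lem:sep}(iii) its interior fixed points lie on mirrors. It has four fixed points for $N=11$ and two otherwise, and all are interior except the cusp $1/2$ of $X_0(4)$. For $N\neq4$ the lemma follows, with $C_N^2=F_N^2/2$.

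For $N=4$ the involution $s$ acts nontrivially on both $F_4$ and the boundary curve through that cusp, so the fixed point is isolated. Blowing it up and taking the quotient gives $E$, and $C_4^2=(F_4^2-1)/2=-1$.
\end{proof}

For one discriminant we also need a Shimura curve.

\begin{lemma}\label{lem:173}
Let $D=173$, so that $N_6=13$. There is a smooth rational curve $C_{14}\subset H$, defined over $\QQ$, with $C_{14}^2=-1$ and $C_{14}\cdot\Delta=4$. It meets the curve $E$ attached to $C_{13}$ once, transversally. It is disjoint from $C_{13}$ and from all other boundary and exceptional curves.
\end{lemma}

\begin{proof}
Let $F_{14}$ and $C_{14}$ be defined by $r=(-1,2,-32-2\sqrt D)$, which has norm $14$. The Hirzebruch--Zagier divisor of norm $14$ is defined over $\QQ$. As $D$ is prime and $2,7$ are inert, it is irreducible and is uniformised by the norm one units of a maximal order of discriminant $14$ \cite[Chapter~V]{vdG}. By Lemma~\ref{lem:sep}(i), $F_{14}$ is this Shimura curve, which has genus $1$ and exactly two elliptic points, both of order $2$. The argument for \eqref{eq:self} gives $F_{14}^2=-2$.

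Put $r_0=(0,0,v_6)$. On $\fH_{r_0}$ the equation of a vector $r_1=(a,b,\nu)$ of norm $14$ becomes $-13az^2+cz+b=0$ with $c\in\ZZ$, of discriminant $(\langle r_0,r_1\rangle^2-728)/173$. The only negative integer of this form is $-4$, so $F_{13}$ and $F_{14}$ can meet only at elliptic points of order $2$. For $r_1=r$ the equation is $13z^2+10z+2=0$, so they do meet there. They have distinct tangents and are separated in $Y$.

Finally, a translation takes $r$ to $(-1,6,-32)$. This vector is fixed by $s$, and its curve meets the fixed curve $w_2=-w_1$ because $64^2<24\cdot173$. So $s$ acts on $F_{14}$ with a fixed point, and it exchanges the two elliptic points. It therefore has four fixed points, which lie on mirrors by Lemma~\ref{lem:sep}(iii).
\end{proof}

\subsection{The pencil}

Let $F\subset H$ be the divisor specified in Table~\ref{tab:fibres}. It consists of a chain $T_i+\dots+T_j$ together with attachments of the form $C_N$, $2C_N+E$ or $C_{13}+E+C_{14}$. Different attachments are disjoint by Lemma~\ref{lem:sep}(ii); the numerical check is in Appendix~\ref{sec:tables}.

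Contracting an attachment raises the self-intersection of the curve carrying it by $1$, $2$ or $1$ respectively. In every row, by \eqref{eq:T}, the chain then has self-intersections $(0)$ or $(-1,-2,\dots,-2,-1)$. So $F$ is the total transform of a smooth rational curve of self-intersection $0$. Hence it is a fibre of a fibration of $H$ in curves of genus $0$ \cite[V.4.3]{BHPV}.

The curves $T_l$ and the $C_N$ of Lemma~\ref{lem:CN} have toric equations over $\QQ$, and $E$ is determined by $C_N$. So $F$ and the fibration are defined over $\QQ$. The base is dominated by $S_{j+1}$, so it is $\PP^1_\QQ$.

Let $k=\QQ(S_{j+1})$, a rational function field, and let $L$ be the base change of the generic fibre to $k$. The curve $S_{j+1}$ gives a point $\infty\in L(k)$, so $L\cong\PP^1_k$. Every horizontal curve meets $F$. Hence the horizontal curves over which $\fH\to H$ is not generically a local isomorphism are mirrors, images of boundary curves of $Y$, and the interior exceptional curves of Lemma~\ref{lem:CN}. Let $R\subset L$ be the divisor cut out by the mirrors and $\Sigma\subset L$ that cut out by the others. Their degrees $\rho$ and $\sigma$ are found by intersecting with $F$, and are recorded in Table~\ref{tab:fibres}. Let $\Omega$ be the restriction to $L$ of the cotangent bundle of $H$ with logarithmic poles along the curves defining $\Sigma$.

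\begin{prop}\label{prop:pencil}
The following hold.
\begin{enumerate}
\item[(i)] $\Omega\cong\cO_L(e_1)\oplus\cO_L(e_2)$ with $|e_1-e_2|\le4-\rho/2$.
\item[(ii)] If $\rho=8$, then no involution of $L_{\bar k}$ fixes $\infty$ and preserves $R$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The cotangent sequence $0\to\cO_L\to\Omega\to\cO_L(\sigma-2)\to0$ gives $|e_1-e_2|\le|\sigma-2|$. This suffices except for $D=137$, where $(\rho,\sigma)=(8,4)$. In that case the node $T_{j-1}\cap T_j$ separates the four points of $\Sigma$ into two pairs. Their cross-ratio therefore degenerates at $F$, so it is not constant. The class of the extension is the Kodaira--Spencer class of $(L,\Sigma)$, hence nonzero, and $\Omega\cong\cO_L(1)^2$.

(ii) The map $S_{j+1}\to\PP^1$ is \'etale at $S_j\cap S_{j+1}$. Complete there and contract $F$ onto $T_j$. We obtain a projective line over $\CC[[t]]$, on which we choose a coordinate $x$ with pole at $\infty$. In each case the points of $R$ reduce to exactly two finite points of $T_j$, namely where it meets its attachment and where it meets $T_{j-1}$. This divides $R$ into two clusters. An involution $x\mapsto c-x$ preserving $R$ fixes only one finite point of $T_j$, so it exchanges the clusters. They must then have the same size and the same depth (the least valuation of a difference of two members).

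For $D=137$ and $173$ the sizes are $2$ and $6$. In the other cases both sizes are $4$. A cluster which first separates on a component of multiplicity one at distance $d$ from $T_j$ has depth $d$, and the cluster on the double component $C_5$ has depth $1/2$. So for $D=113,141,149,157$ the depths are $(1,3)$, $(1,2)$, $(1/2,1)$, $(1,2)$ respectively, and never agree.
\end{proof}

\section{Splitting the Mestre conic}\label{sec:conic}

The geometric generic point of $H$ is the Jacobian of a genus $2$ curve whose only nontrivial automorphism is the hyperelliptic involution. The quotient by this involution descends to a conic over $\QQ(H)$, the Mestre conic. The curve has a model over an extension of $\QQ(H)$ whenever the conic has a point over it \cite{Me}. Choose a coordinate $x$ on $L$ with pole at $\infty$.

\begin{prop}\label{prop:model}
Over $k(x)$ the Mestre conic has an equation $z^2=f(x;u,v)$, where $f=\sum_{i=0}^4f_i(u,v)x^i$ for binary quadratic forms $f_i$ over $k$, such that:
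\begin{enumerate}
\item[(a)] the conic $z^2=f_4(u,v)$ is smooth and has a $k$-point,
\item[(b)] the form $f(x_0;u,v)$ is nonzero for every $x_0\in\bar k$, and
\item[(c)] the discriminant of $f$ in $u,v$ is not invariant under any map $x\mapsto c-x$.
\end{enumerate}
\end{prop}

\begin{proof}
We start, as in Poonen's argument in \cite[Section~3]{CFM}, from the decomposition $\omega_1\oplus\omega_2$ of the regular differentials into eigenlines for $\cO$. The Mestre conic is the conic of squares in the projectivisation of
\[
\Sym^2(\omega_1\oplus\omega_2)=(\omega_1^2\oplus\omega_2^2)\oplus\cN,\qquad\cN=\omega_1\omega_2.
\]
Since $-1$ acts trivially, both summands descend to $\QQ(H)$. The Kodaira--Spencer map identifies the first with the cotangent space of $H$. The conic is thus $z^2=q(\xi)$, where $z\in\cN$ and $q(\xi_1+\xi_2)=4\xi_1\xi_2$ is a quadratic form on the cotangent space with values in $\cN^2$.

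We claim that $\cN$ extends to a line bundle on $L$ for which $q\colon\Omega\to\cN^2$ is regular and its discriminant has divisor $R$. It suffices to find a suitable invariant section $g$ of $\cN$, analytically, near the general point of each horizontal curve. This is clear away from $R$ and $\Sigma$.
\begin{itemize}
\item \emph{Mirrors.} Here $\gamma$ exchanges $\omega_1$ and $\omega_2$, and $\gamma^2=1$. So it acts trivially on the fibre of $\cN$, and there is an invariant generator $g$. Take coordinates on $\fH$ with $\gamma(y_1,y_2)=(y_1,-y_2)$. In the basis $dy_1,d(y_2^2)$, the form $q/g^2$ is regular and its discriminant is a unit times $y_2^2$.
\item \emph{Boundary curves.} The forms $dw_1,dw_2$ are a basis of $\Omega$. For the standard translation-invariant generator $g$, the form $q/g^2$ is constant and nondegenerate.
\item \emph{Exceptional curves.} By Lemma~\ref{lem:CN} the stabiliser acts through one character on suitable coordinates $y_1,y_2$ and on a generator $g_0$ of $\cN$. Then $g=g_0/y_1$ is invariant, and $q/g^2$ is regular and nondegenerate in the basis $dy_1/y_1,dy_2/y_1$ of $\Omega$.
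\end{itemize}

This proves the claim. Hence $\Omega\otimes\cN^{-1}\cong\cO_L(-d_1)\oplus\cO_L(-d_2)$ with $d_1+d_2=\rho/2$, and Proposition~\ref{prop:pencil}(i) gives $d_1,d_2\le2$. So $q=q_{11}u^2+q_{12}uv+q_{22}v^2$ with $\deg q_{il}\le d_i+d_l$. Its discriminant is nonconstant with simple roots, so $q_{11}q_{22}\neq0$ and $q$ vanishes at no point of $L$. Put $f=q(h_1u,h_2v)$, where the $h_i\in k[x]$ are general of degree $2-d_i$. Then (b) holds.

The conic $z^2=f_4$ is the fibre of $z^2=q$ at $\infty\in\Sigma$, so it is smooth. Over the completion of $\QQ(Y)$ along $S_{j+1}$ the abelian surface exists, so the Mestre conic has a point. Reducing this point gives (a).

If $\rho=8$, then (c) is Proposition~\ref{prop:pencil}(ii). If $\rho<8$, a symmetry $x\mapsto c-x$ would preserve the simple roots $R$ and the double roots $h_1h_2=0$ separately. These sets would have the same mean, which is false for general $h_i$.
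\end{proof}

The first step of the next lemma is Fermat's method of completing the square, used as in \cite{KM}.

\begin{lemma}\label{lem:unirat}
Let $f$ satisfy \textnormal{(a)--(c)}, let $X$ be the surface $z^2=f(x;u,1)$, and let $e\ge2$. There is a $k$-rational surface $W$ with a dominant rational map to $X$ such that:
\begin{enumerate}
\item[(i)] $\bar k(W)$ contains no extension of $\bar k(x)$ of degree $d$ with $1<d\le e$, and
\item[(ii)] for each $x_0\in\bar k$, the function $x-x_0$ has a simple zero along some prime divisor on a smooth model of $W_{\bar k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a map $\PP^1_k\dashrightarrow X$ on which $x$ is not constant. The functions $a_i=f_i/f_4$ on the $(u:v)$-line have at most simple poles. Write
\[
f/f_4=(x^2+\alpha x+\beta)^2+(a_1-2\alpha\beta)x+(a_0-\beta^2),\qquad\alpha=\frac{a_3}2,\quad\beta=\frac{a_2}2-\frac{a_3^2}8,
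\]
and let $x_1=(\beta^2-a_0)/(a_1-2\alpha\beta)$. By (a) the conic $w^2=f_4(u,1)$ is rational. It maps to $X$ by $x=x_1$ and $z=w(x_1^2+\alpha x_1+\beta)$.

If $a_3$ has a pole, then the numerator and denominator of $x_1$ have poles of orders $4$ and $3$ there. So $x_1$ is defined and nonconstant.

Otherwise $a_3$ is constant, and after translating $x$ we have $a_3=0$. Then $a_1\neq0$ by (c), so $x_1$ is defined. Suppose that it is constant. Then $\beta^2=a_0+x_1a_1$ has at most simple poles, so $\beta$ is constant, and $f/f_4=(x^2+\beta)^2+a_1(x-x_1)$. By (b), $a_1$ is nonconstant and $x_1^2+\beta\neq0$. In the coordinate $1/(x-x_1)$ the leading form is $(x_1^2+\beta)^2f_4$ and the new $a_3$ has a pole. So the previous case applies.

Pulling back the conic bundle $x\colon X\to\mathbb{A}^1$ along this curve gives a conic bundle with a section. This is a $k$-rational surface $W$ with a generically finite dominant map $\pi$ to $X$.

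Now regard $X$ and $W$ as curves over $k(u)$. A repeated factor of $f$ involving $u,v$ would contradict (a), and one in $x$ alone would contradict (b). So $X$ has genus $1$. By (a) and (b), the double cover $x\colon X\to\PP^1$ is unramified above all \emph{constant} points, meaning those in $\PP^1(\bar k)$. For odd $m$ let $[m]\colon X\to X$ send $P$ to the point equivalent to $mP-\frac{m-1}2x^*(\infty)$. This map is \'etale of degree $m^2$.

The map $\varphi=x\circ[m]\circ\pi$ has degree $2m^2\deg\pi$. The part of its ramification divisor above constant points has degree at most $\delta$, the degree of the ramification divisor of $\pi$. Choose $m$ with $\deg\varphi>e\delta$. A connected cover of $\PP^1_{\bar k}$ of degree $d>1$ has a ramification point. If $\varphi$ factored through it, the preimage of that point would give $\delta\ge(\deg\varphi)/d$, so $d>e$. Likewise, if every point above $x_0$ were ramified, then $\delta\ge(\deg\varphi)/2$, which is false. So $[m]\circ\pi$ satisfies (i) and (ii).
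\end{proof}

Theorem~\ref{thm:family} is contained in the following statement.

\begin{prop}\label{prop:family}
There is a family as in Theorem~\ref{thm:family} such that:
\begin{enumerate}
\item[(i)] the geometric monodromy acts irreducibly on the $2$-torsion of the Jacobian, and
\item[(ii)] some prime divisor $Z$ on a smooth model of $U_{\Qbar}$ dominates a mirror, with ramification index $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:unirat} with $e=120$. The field $k(W)$ is purely transcendental of degree $3$ over $\QQ$, contains $\QQ(H)$ and splits the Mestre conic. Spreading out gives the family. Lemma~\ref{lem:unirat}(ii) with $x_0\in R$ gives (ii).

Over $\Qbar(H)$ the Galois group of the $2$-torsion is the image $G$ of $\tG$ acting on $(\cO/2)^2$. Over $\bar k(x)$ it is a normal subgroup $G_0\subset G$, which contains a semilinear element because $R\neq\emptyset$. If $2$ is inert, then $G=\SL_2(\FF_4)\rtimes\ZZ/2\cong\mathfrak S_5$. So $G_0=G$, which is transitive on nonzero vectors. If $2$ splits, then $G=\mathfrak S_3\wr\ZZ/2$, and taking commutators shows that $G_0\supset(\ZZ/3)^2$. The two summands of $(\cO/2)^2$ are non-isomorphic simple modules for this subgroup, and $G_0$ exchanges them. In both cases $G_0$ acts irreducibly. By Lemma~\ref{lem:unirat}(i), the group over $\bar k(W)$ is still $G_0$.
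\end{proof}

\section{Twisting for large \texorpdfstring{$\Sha$}{Sha} and Theorems \ref{thm:main} and \ref{thm:precise}}\label{sec:twist}

Fix a prime $p\mid D$ and a family as in Proposition~\ref{prop:family}. Let $A$ be the Jacobian of the fibre above a point of $U(\QQ_\ell)$, where $\ell\neq p$, and let $\chi$ be the character by which Galois acts on $\sqrt D$. For a quadratic character $\psi$ of $G_{\QQ_\ell}$ (possibly trivial) put
\[
\tau_\ell(\psi)=\ord_pc_\ell(A^{\psi\chi})-\ord_pc_\ell(A^\psi),
\]
where $c_\ell$ is the Tamagawa number. Note that $\tau_\ell(\psi\chi)=-\tau_\ell(\psi)$. Let $I$ be the inertia group. By \cite[Exp.~IX, \S11]{SGA7}, the $p$-part of $c_\ell(A)$ is the number of Frobenius-invariant elements of $H^1(I,T_pA)_{\mathrm{tors}}$.

\begin{defn}
We call $\ell\nmid2D$ a \emph{mirror prime} for $A$ if the image of $I$ acting on $T_pA$ is topologically generated by a product $\gamma u$ of commuting symplectic automorphisms, where $\gamma$ is a semilinear involution and $u\neq1$ is $\cO$-linear and unipotent.
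\end{defn}

\begin{lemma}\label{lem:local}
If $\ell$ is a mirror prime, then $\tau_\ell(\psi)\ge1$ for some $\psi$.
\end{lemma}

\begin{proof}
Decompose $T=T_pA$ into the eigenspaces $T^\pm$ of $\gamma$. The Weil pairing is perfect on each. The endomorphism $\sqrt D$ maps each into the other and commutes with $u$. So both have rank $2$, and $(u-1)T^\pm$ has finite index $p^{n_\pm}$ in the rank one module $(T^\pm)^u$. The nonzero values of $y\mapsto\langle y,(u-1)y\rangle$ on $T^\pm$ have valuation congruent to $n_\pm$ modulo $2$. Since $\sqrt D$ is self-adjoint it multiplies these values by $D$, and $\ord_pD=1$. Hence $n_+\neq n_-$.

As $\gamma u-1$ is invertible on $T^-$, we have $H^1(I,T)_{\mathrm{tors}}=\big(T^I/(u-1)T^+\big)(-1)$, which is cyclic of order $p^{n_+}$. The module $T^I$ has rank $1$, so it is the Tate module of a one-dimensional torus, and Frobenius acts on $T^I(-1)$ by a sign. For the two unramified $\psi$, the values of $\ord_pc_\ell(A^\psi)$ are therefore $n_+$ and $0$. A ramified twist replaces $\gamma$ by $-\gamma$, so the two ramified $\psi$ give $n_-$ and $0$. Now $\chi$ is ramified, because $\gamma u$ is semilinear. So the sum of $\tau_\ell(\psi)$ over the unramified $\psi$ is $n_--n_+\neq0$. Replacing $\psi$ by $\psi\chi$ if necessary gives the lemma.
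\end{proof}

\begin{lemma}\label{lem:many}
For infinitely many $\ell$ there is a nonempty open subset of $U(\QQ_\ell)$ on which $\ell$ is a mirror prime.
\end{lemma}

\begin{proof}
After shrinking $U$, choose a smooth projective compactification with a morphism to $H$, such that the complement of $U$ is a strict normal crossings divisor having $Z$ as a geometric component. By Proposition~\ref{prop:family}(ii), the local monodromy around $Z$ is a semilinear involution $\gamma\in\tG$.

Along a mirror the abelian surface is isogenous to the square of the elliptic curve $(1+\gamma)A$. The $j$-invariant of this curve is nonconstant, so it has a pole, and the mirror meets the boundary of $H$. Hence $Z$ meets a component $Z'$ of the preimage of the boundary. There is no potentially good reduction along $Z'$, so its local monodromy is quasi-unipotent of infinite order. Its $e$th power, for some $e\geq 1$, is a nontrivial unipotent $u\in\Gamma$. Choose a point $P\in Z\cap Z'$ lying on no other component. Near $P$ the two monodromies commute.

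Spread everything out over a ring of $S$-integers. Let $\ell$ be a large prime which splits completely in a field of definition of $Z$, $Z'$ and $P$. Consider the $\ZZ_\ell$-points congruent to $P$ at which local equations of $Z$ and $Z'$ have valuations $1$ and $e$. They form a nonempty open set. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1}, over the strict henselisation at $P\bmod\ell$ the $p$-power torsion is trivialised by extracting roots, of order prime to $\ell$, of these two equations. So at such a point a suitable generator of tame inertia acts as $\gamma u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $c_0$ be the constant of Proposition~\ref{prop:rank} and put $m=n+c_0+10$. Choose primes $\ell_1,\dots,\ell_m$ and open sets as in Lemma~\ref{lem:many}. Outside a thin subset of $U(\QQ)$, the $2$-adic Galois image of a fibre equals that of the generic fibre \cite[\S10.6]{Se1}. By weak approximation and \cite[Theorem~3.5.3]{Se2}, there is a point of $U(\QQ)$ which lies in the $m$ open sets and avoids both this thin set and any given proper closed subset. Let $A$ be the corresponding Jacobian.

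By Proposition~\ref{prop:family}(i), $A[2]$ is irreducible. Since $U\to\cH_D$ is dominant, the geometric monodromy group has finite index in $\tG$. So every open subgroup of the $2$-adic Galois image has commutant $\cO\otimes\QQ_2$, and $\End(A_{\Qbar})=\cO$. As $\chi\neq1$, we have $\End_\QQ(A)=\ZZ$. These properties pass to quadratic twists, which are again Jacobians.

Let $S$ consist of $2$, $p$, $\infty$ and the primes where $A$ has bad reduction or $\chi$ ramifies. For each prime $\ell\neq p$ in $S$ choose $\psi_\ell$ with $\tau_\ell(\psi_\ell)\ge0$. By Lemma~\ref{lem:local} we may take $\tau_\ell(\psi_\ell)\ge1$ for $\ell=\ell_1,\dots,\ell_m$. Choose a global quadratic character with these components and apply Proposition~\ref{prop:rank} to the corresponding twist. We obtain $\psi$ with the same components and with $\rk A^\psi(\QQ)\le c_0$. For $\ell\notin S$, inertia acts on the Tate modules of $A^\psi$ and $A^{\psi\chi}$ through $\pm1$, so $\tau_\ell(\psi)=0$.

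Let $\phi\colon A^\psi\to A^{\psi\chi}$ be the isogeny $\sqrt D$. Its kernel has order $D^2$ and is killed by $D$. Write $\phi_v$ for the induced map on $\QQ_v$-points. The Greenberg--Wiles formula \cite[Theorem~8.7.9]{NSW} gives
\[
\frac{|\Sel^\phi|}{|\Sel^{\hat\phi}|}=\frac{|(\ker\phi)(\QQ)|}{|(\ker\hat\phi)(\QQ)|}\prod_v\frac{|\operatorname{coker}\phi_v|}{|\ker\phi_v|}.
\]
At a prime $\ell\neq p$ the local factor has $p$-adic valuation $\tau_\ell(\psi)$ by \cite[Lemma~3.8]{Sc}. The factors at $p$ and $\infty$ and the global factor each have valuation at least $-2$. Hence $\dim\Sel^\phi[p]\ge m-6$. In the exact sequence
\[
0\to A^{\psi\chi}(\QQ)/\phi A^\psi(\QQ)\to\Sel^\phi\to\Sha(A^\psi/\QQ)[\phi]\to0
\]
the $p$-part of the first term has dimension at most $c_0+4$. Therefore $\dim\Sha(A^\psi/\QQ)[p]\ge m-c_0-10=n$. Zariski density follows because the chosen point avoids an arbitrary proper closed subset.
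\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:precise} with $D$ as in Table~\ref{tab:primes}. The surfaces are geometrically simple because $\cO_D$ is a domain.
\end{proof}

\appendix
\section{On the twisting method of Mazur--Rubin}\label{sec:rank}

The following is a variant of the argument given in \cite{MR} for elliptic curves. What matters is that the bound depends on neither $A$ nor $S$.

\begin{prop}\label{prop:rank}
There is an absolute constant $c_0$ with the following property. Let $A/\QQ$ be a principally polarised abelian surface with $A[2]$ irreducible, and let $S$ be a finite set of places. Then $\dim\Sel_2(A^\psi)\le c_0$ for some quadratic character $\psi$ which is trivial at every place in $S$.
\end{prop}

\begin{proof}
Let $c_0=16+\max_G\dim H^1(G,\FF_2^4)$, where $G$ runs over the subgroups of $\GL_4(\FF_2)$. By induction it suffices to lower $\dim\Sel_2(A)$ by such a twist whenever it exceeds $c_0$. Enlarge $S$ to contain $2$, $\infty$ and the bad primes. Put $V=A[2]$ and $G=\Gal(\QQ(V)/\QQ)$, and let $M$ be generated over $\QQ(V)$ by $\sqrt{-1}$ and the $\sqrt\ell$ with $\ell\in S$.

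The group $\Gal(M/\QQ(V))$ is central in $\Gal(M/\QQ)$, and $V^G=0$. So the kernel of restriction $H^1(\QQ,V)\to\operatorname{Hom}(G_M,V)$ is $H^1(G,V)$. The field $\End_G(V)$ has degree at most $4$ over $\FF_2$. Hence there are $\xi_1,\dots,\xi_4\in\Sel_2(A)$ whose restrictions are independent over this field. As $V$ is simple, they define a surjection $G_M\to V^4$. By the Chebotarev density theorem there is a prime $q\notin S$, split in $M$, such that the $\xi_i(\mathrm{Frob}_q)$ form a basis of $V\cong H^1_{\mathrm{ur}}(\QQ_q,V)$.

Let $\psi$ correspond to $\QQ(\sqrt q)$. By quadratic reciprocity it is trivial on $S$. So the local conditions for $A$ and $A^\psi$ agree away from $q$. For $\xi\in\Sel_2(A^\psi)$, global reciprocity shows that $\xi_q$ is orthogonal to each $\xi_i$, so $\xi_q$ is unramified. On the other hand, inertia at $q$ acts on $T_2A^\psi$ by $-1$, so the $2$-primary torsion of $A^\psi(\QQ_q^{\mathrm{ur}})$ is $V$. Thus $A^\psi(\QQ_q)/2$ is represented by $V$, and none of its nonzero Kummer classes is unramified. Hence $\xi_q=0$, and $\Sel_2(A^\psi)$ is a subgroup of $\Sel_2(A)$ not containing $\xi_1$.
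\end{proof}

\section{Tables}\label{sec:tables}

\subsection*{How to read the table}

Each row of Table~\ref{tab:fibres} lists $N_1,\dots,N_{j+1}$, computed from \eqref{eq:rec}. A subscript gives $b_i$ when $b_i\neq2$. The fibre $F$ is the sum of the curves $T_i$ for the bracketed entries and of the following attachments:
\begin{itemize}
\item $C_N$ for an entry $N^*$,
\item $2C_N+E$ for an entry $N^{**}$, and
\item $C_{13}+E+C_{14}$ for the entry $13^\dagger$.
\end{itemize}
Every marked entry satisfies $4N<D$. We have $\rho=F\cdot\Delta$. The number $\sigma$ counts the one or two entries adjacent to the brackets, together with the intersections of the attachments with those curves $T$, $E$, $E'$ of Lemma~\ref{lem:CN} which are not in $F$.

For two marked entries $M,N$ in one row, the nonnegative values of $4MN-mD$ with $m\ge1$ are as follows. None is a square, so Lemma~\ref{lem:sep}(ii) shows that the attachments are disjoint. (For $D=141$ the two curves $C_{11}$ are distinct, since each meets the boundary only once.)
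\[
\begin{array}{r|l@{\qquad}r|l}
73&215,\,142,\,69&129&31\\
89&263,\,174,\,85&137&87;\ 171,\,34;\ 215,\,78\\
97&299,\,202,\,105,\,8&141&343,\,202,\,61\\
109&71&149&\text{none}\\
113&239,\,126,\,13&157&239,\,82
\end{array}
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|l|cc}
$D$&$N_1,\dots,N_{j+1}$&$\rho$&$\sigma$\\ \hline
21&$[5^*],3$&4&2\\
29&$[7^*],5$&4&2\\
33&$[8^*],6$&4&2\\
37&$[9^*],7$&4&2\\
41&$[10,8^*],4$&4&2\\
53&$[13,11,7^*],1$&4&2\\
57&$[14,12,8^*],2$&4&2\\
61&$[15,13,9^*],3$&4&2\\
65&$[16,14,10,4_3^{**}],1$&4&2\\
69&$[17,15,11^*],5$&6&1\\
73&$18,16,12,6_3,[9^*,8^*],3$&4&4\\
85&$[21,19,15,9^*],1$&4&2\\
89&$22,20,16,10,2_6,4_3,5_3,10,[11^*,8^*],1$&6&3\\
93&$[23,21,17,11^*],3$&6&1\\
97&$24,22,18,12,4_4,8,6_3,[11^*,12,9^*],2$&6&3\\
101&$[25,23,19,13,5_3^{**}],1$&6&1\\
109&$27,25,21,15,7_3,[9^*,5_3^{**}],3$&6&3\\
113&$[28,26,22,16,8_3^*,13,14,11^*],4$&8&2\\
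129&$32,30,26,20,12,2_7,[5_3^{**},8^*],3$&6&3\\
137&$34,32,28,22,14,4_4,2_7,[11^*,16,17,14,7_3^*,8^*],1$&8&4\\
141&$35,33,29,23,15,5_4,[11^*,11^*],5$&8&2\\
149&$[37,35,31,25,17,7_3^*,5_3^{**}],1$&8&2\\
157&$[39,37,33,27,19,9_3^*,13,11^*],3$&8&2\\
173&$[43,41,37,31,23,13^\dagger],1$&8&2
\end{tabular}
\caption{A fibre $F$ of a pencil of rational curves on $H$, for each $D\in\cD$.}\label{tab:fibres}
\end{table}

\end{document}
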